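\documentclass[leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\scal}{\operatorname{scal}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of an optimal inequality]{A short proof of the optimal inequality between scalar curvature and the bottom of the spectrum}
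\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scalar curvature, bottom of the spectrum, enlargeability, Dirac operator, Kato inequality, $\Gamma$-index}
\subjclass[2020]{58J50, 53C21, 53C27, 58J20}

\begin{abstract}
H.~Davaux proved that a closed Riemannian $n$-manifold $V$ which is enlargeable, or spin with non-zero $\Ah$-genus, satisfies $\inf\scal\leq-\frac{4n}{n-1}\lambda_0(\tV)$. In odd dimensions her proof uses spectral flow and $L^2$ eta invariants, because the usual passage to $V\times S^1$ seems to spoil the constant. We show that it does not. When the circle is long, a twisted harmonic spinor on the product is almost harmonic along the slices, so the Kato constant of dimension $n$ still applies. This gives one short proof for all dimensions, which needs index theory only for coverings of closed even-dimensional manifolds. We also shorten the proof of the equality case.
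\end{abstract}

\maketitle

\section{Introduction}

The Dirac operator gives two classical obstructions to positive scalar curvature on a closed manifold. The first, found by A.~Lichnerowicz \cite{Lic63}, applies to spin manifolds with non-zero $\Ah$-genus. The second, found by M.~Gromov and H.~B.~Lawson \cite{GL80}, comes from twisting the operator by bundles of small curvature and applies to the following class.

\begin{definition}\label{def:enl}
A closed oriented Riemannian $n$-manifold $V$ is \emph{enlargeable} if, for every $\eps>0$, some finite Riemannian covering $V_\eps$ of $V$ is spin and carries a map $f:V_\eps\to S^n$ of non-zero degree with $\|\dd f\|\leq\eps$.
\end{definition}

Throughout, manifolds and coverings are connected and $n\geq2$. We write $\tV$ for the universal Riemannian covering of $V$, and
\[
\lambda_0=\lambda_0(\tV)=\inf_{0\neq u\in C_c^\infty(\tV)}\frac{\int|\dd u|^2}{\int u^2}
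\]
for the bottom of its spectrum. K.~Ono \cite{Ono88} made both obstructions quantitative by showing that $\inf\scal\leq-4\lambda_0$; see also V.~Mathai \cite{Mat92}. H.~Davaux \cite{Dav03} then obtained the following theorems, of which we give a new proof.

\begin{theo}\label{thm:A}
If $(V,g)$ is a closed Riemannian spin manifold of dimension $n=4k$ with non-zero $\Ah$-genus, then
\begin{equation}\label{eq:main}
\inf\scal(V,g)\leq-\frac{4n}{n-1}\,\lambda_0(\tV).
\end{equation}
\end{theo}

\begin{theo}\label{thm:B}
Inequality \eqref{eq:main} holds for every closed enlargeable Riemannian manifold $(V,g)$ of dimension $n$.
\end{theo}

Closed hyperbolic manifolds give equality, so the constant is optimal. In the setting of Theorem~\ref{thm:A}, equality is characterized as follows.

\begin{theo}\label{thm:C}
Under the hypotheses of Theorem~\ref{thm:A}, equality holds in \eqref{eq:main} if and only if $\scal(V,g)\equiv0$.
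\end{theo}

The hard case is Theorem~\ref{thm:B} with $n$ odd. Ono handled odd dimensions by passing to $V\times S^1$. Davaux observed that this replaces $n/(n-1)$ by $(n+1)/n$, and worked instead with a family of operators on $V$. Her argument uses spectral flow, the Atiyah--Patodi--Singer theorem \cite{APS76}, its extension to coverings \cite{Ram93}, and a variation formula for the $L^2$ eta invariant, whose proof takes up much of \cite{Dav03}.

Other approaches have appeared since. J.~Wang and B.~Zhu \cite{WZ24} derive \eqref{eq:main} from the non-vanishing of the higher index in $K_*(C^*_r\pi_1V)$; for this index on enlargeable manifolds, see \cite{HKRS08}. F.~Bei and S.~Cecchini \cite{BC26} prove Theorem~\ref{thm:B} for $n\geq3$ by showing that $0$ lies in the spectrum of the \emph{untwisted} Dirac operator of $\tV$. They also show that equality forces constant curvature, a question we do not treat. D.~Liu \cite{Liu26a,Liu26b} obtains the same constant on complete manifolds, for the bottom of the spectrum of the manifold carrying the twisting data, and uses spectral flow in odd dimensions.

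Our proof returns to $V\times S^1$ and shows that the loss in the constant can be avoided by a two-line computation, formula \eqref{eq:anti} below. It uses no spectral flow, eta invariant or $C^*$-algebra $K$-theory, and no information on the untwisted operator. It relies on the tools already needed in even dimensions: the $\Gamma$-index theorem, the Lichnerowicz formula, and a bundle on $S^{2m}$ with non-zero top Chern character.

\section{Outline of the proofs}

Let $T$ be a point if $n$ is even and a circle if $n$ is odd, so that $V\times T$ has even dimension. There are three steps.

\begin{enumerate}
\item \textbf{A harmonic spinor.} A bundle $Y$ of non-zero index on $V\times T$ gives an $L^2$ twisted harmonic spinor $\psi$ on $\tV\times T$.
\item \textbf{An approximate inequality.} Write the Dirac operator as $D=A+B$, where $A$ differentiates along $\tV$ and $B$ along $T$. For a long circle, $A$ and $B$ almost anticommute, so $D\psi=0$ forces $A\psi$ to be small. We then apply the Kato inequality to $A$, which involves only $n$ directions. This gives \eqref{eq:main} up to an error proportional to the curvature of $Y$ along $V$.
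\item \textbf{Bundles of small curvature.} Enlargeability makes the error tend to $0$.
\end{enumerate}

This scheme is that of Ono and Mathai, and the use of a refined Kato inequality in it is Davaux's idea. Step (3) is the construction of Gromov and Lawson. Long circles are a standard device \cite{GL83,Lla98}, and anticommutator formulas like \eqref{eq:anti} are familiar from adiabatic limits \cite{BF86}. Our contribution is to combine them in step (2) so that the Kato inequality is used only along the slices.

Sections \ref{sec:index} and \ref{sec:approx} contain the first two steps. Theorems \ref{thm:A} and \ref{thm:C} are proved in Section~\ref{sec:AC}, and Theorem~\ref{thm:B} in Section~\ref{sec:B}. Section~\ref{sec:gen} recovers the two generalizations given in \cite{Dav03}.

\section{Use of the $\Gamma$-index}\label{sec:index}

All bundles are Hermitian and carry unitary connections. For a bundle $Y$ over a closed even-dimensional spin manifold $M$, put
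\[
\ind(M,Y)=\{\Ah(M)\ch(Y)\}[M].
\]
We quote Atiyah's $\Gamma$-index theorem \cite{Ati76}, combined with the Atiyah--Singer formula \cite[Theorem III.13.10]{LM89}.

\begin{theorem}\label{thm:atiyah}
Let $N\to M$ be a Riemannian Galois covering with group $\Gamma$, and let $D$ be the Dirac operator of $N$ twisted by the lift of $Y$. Then the $L^2$ kernels of $D^\pm$ satisfy
\[
\dim_\Gamma\ker D^+-\dim_\Gamma\ker D^-=\ind(M,Y).
\]
In particular, if $\ind(M,Y)\neq0$, there is a smooth twisted spinor $\psi$ on $N$ with $D\psi=0$ and $\|\psi\|_{L^2}=1$.
\end{theorem}

Only the last sentence will be used.

\section{Approximate inequality}\label{sec:approx}

In this section $(V,g)$ is closed and spin, $M=V\times T$, $N=\tV\times T$, and $Y$ is a fixed bundle over $M$. For odd $n$ we take $T=\RR/\ZZ$, give $M$ a product spin structure and the metric $g+L^2\dd t^2$, and set $e_0=L^{-1}\partial_t$. Here $L>0$ is a parameter. For even $n$, every term involving $e_0$ is to be read as zero.

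Let $\nabla$ be the connection on the spinor bundle of $N$ twisted by the lift of $Y$. Let $e_1,\dots,e_n$ be a local orthonormal frame of $\tV$, regarded as independent of $t$, and write $\nabla_i=\nabla_{e_i}$. The twisted Dirac operator of $N$ is
\[
D=A+B,\qquad A=\sum_{i=1}^n e_i\cdot\nabla_i,\qquad B=e_0\cdot\nabla_0 ,
\]
and $A$ does not depend on the frame. We measure the curvature of $Y$ in operator norm by
\[
\rho(Y)=\sup\|R^Y(v,w)\|,\qquad \tau=\sup\|R^Y(v,e_0)\|,
\]
where $v,w$ range over unit vectors tangent to $V$. Thus $\rho(Y)$ does not depend on $L$, while $\tau$ is a constant multiple of $1/L$. We write $\dd^V$ for the differential along $\tV$. The norm $\|\cdot\|$ of a section and the product $(\cdot,\cdot)$ are those of $L^2(N)$.

\subsection{Refined Kato inequality}

The following is the inequality of \cite{Bra00,CGH00} with an error term, applied to $A$. Versions with such a term appear in \cite{Dav03,WZ24,Liu26b}.

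\begin{lemma}\label{lem:kato}
Every smooth twisted spinor $\psi$ on $N$ satisfies, wherever $\psi\neq0$,
\[
\bigl|\dd^V|\psi|\bigr|\leq\sqrt{\frac{n-1}{n}}\;|\nabla\psi|+\frac1n|A\psi| .
\]
\end{lemma}

\begin{proof}
At the given point, choose the frame so that $\dd^V|\psi|$ vanishes on $e_2,\dots,e_n$, and put $a_i=|\nabla_i\psi|$. Then $\bigl|\dd^V|\psi|\bigr|\leq a_1$. Clifford multiplication by a unit vector is an isometry, so the definition of $A$ gives $a_1\leq|A\psi|+a_2+\dots+a_n$. Adding $(n-1)a_1$ to both sides and using the Cauchy--Schwarz inequality, we get
\[
na_1\leq|A\psi|+\bigl((n-1)a_1+a_2+\dots+a_n\bigr)\leq|A\psi|+\sqrt{n(n-1)}\;|\nabla\psi|.\qedhere
\]
\end{proof}

\subsection{Two Weitzenb\"ock formulas}

The first is the Lichnerowicz formula on $N$ \cite[Theorem II.8.17]{LM89}:
\begin{equation}\label{eq:lich}
D^2=\nabla^*\nabla+\frac{\scal}{4}+\sum_{0\leq i<j\leq n}e_i\cdot e_j\cdot R^Y(e_i,e_j).
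\end{equation}
Here $\scal$ is the scalar curvature of $V$, and the last term has norm at most $\frac{n(n-1)}2\rho(Y)+n\tau$.

The second expresses that the metric is a product. The field $e_0$ is parallel, $\nabla_0e_i=0$, and $[e_i,e_0]=0$. The Riemann tensor, and hence the curvature of the spinor bundle, vanishes on the pairs $(e_i,e_0)$. Since $e_0$ and $e_i$ anticommute in the Clifford algebra,
\begin{equation}\label{eq:anti}
AB+BA=\sum_{i=1}^n e_i\cdot e_0\cdot(\nabla_i\nabla_0-\nabla_0\nabla_i)=\sum_{i=1}^n e_i\cdot e_0\cdot R^Y(e_i,e_0).
\end{equation}
So $AB+BA$ is an endomorphism of norm at most $n\tau$.

\begin{lemma}\label{lem:est}
If $\psi$ is smooth, $D\psi=0$ and $\|\psi\|=1$, then
\begin{align}
\|\nabla\psi\|^2&\leq-\frac14\int_N\scal\,|\psi|^2+\frac{n(n-1)}2\rho(Y)+n\tau,\label{eq:est1}\\
\|A\psi\|^2&\leq n\tau.\label{eq:est2}
\end{align}
\end{lemma}

\begin{proof}
The operator $B$ is formally self-adjoint because $e_0$ is parallel, and therefore so is $A=D-B$. For a compactly supported smooth $\varphi$, formulas \eqref{eq:lich} and \eqref{eq:anti} give
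\begin{align*}
\|D\varphi\|^2&\geq\|\nabla\varphi\|^2+\frac14\int_N\scal\,|\varphi|^2-\Bigl(\frac{n(n-1)}2\rho(Y)+n\tau\Bigr)\|\varphi\|^2,\\
\|D\varphi\|^2&=\|A\varphi\|^2+\|B\varphi\|^2+\bigl((AB+BA)\varphi,\varphi\bigr)\geq\|A\varphi\|^2-n\tau\|\varphi\|^2 .
\end{align*}
As $N$ is complete, there are functions $\chi_j\in C_c^\infty(N,[0,1])$, equal to $1$ on any given compact set for large $j$, with $\sup|\dd\chi_j|\to0$. Then $\chi_j\psi\to\psi$ and $D(\chi_j\psi)=\dd\chi_j\cdot\psi\to0$ in $L^2$. Take $\varphi=\chi_j\psi$ above and apply Fatou's lemma, recalling that $\scal$ is bounded.
\end{proof}

\subsection{Key Lemma}

\begin{lemma}\label{lem:key}
Let $(V,g)$ be a closed Riemannian spin manifold of dimension $n$, even or odd. If $Y$ is a bundle over $V\times T$ with $\ind(V\times T,Y)\neq0$, then
\[
\inf\scal(V,g)+\frac{4n}{n-1}\lambda_0(\tV)\leq 2n(n-1)\,\rho(Y).
\]
\end{lemma}

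\begin{proof}
For each $L$, Theorem~\ref{thm:atiyah} provides a smooth $\psi$ on $N$ with $D\psi=0$ and $\|\psi\|=1$. The function $u=|\psi|$ is locally Lipschitz, and $\dd u=0$ almost everywhere on its zero set. Since $|\dd u|\leq|\nabla\psi|$ almost everywhere, \eqref{eq:est1} shows that $u$ lies in the Sobolev space $H^1(N)$.

The inequality $\lambda_0\|v\|^2\leq\|\dd^Vv\|^2$ holds for $v\in C_c^\infty(N)$, as one sees slice by slice. It extends to $H^1(N)$ by density, $N$ being complete. Taking $v=u$ and using Lemmas \ref{lem:kato} and \ref{lem:est}, we find
\begin{align*}
\sqrt{\lambda_0}\leq\|\dd^Vu\|&\leq\sqrt{\frac{n-1}{n}}\;\|\nabla\psi\|+\frac1n\|A\psi\|\\
&\leq\sqrt{\frac{n-1}{n}}\,\Bigl(-\frac{\inf\scal}{4}+\frac{n(n-1)}2\rho(Y)+n\tau\Bigr)^{1/2}+\sqrt{\frac{\tau}{n}} .
\end{align*}
If $n$ is even, then $\tau=0$. If $n$ is odd, let $L\to\infty$: then $\tau\to0$, and nothing else in the last line changes. Squaring gives the result.
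\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:C}}\label{sec:AC}

\subsection{Proof of Theorem \ref{thm:A}}

Apply Lemma~\ref{lem:key} to the trivial line bundle $\CC$ with its flat connection. Its index is the $\Ah$-genus, and $\rho(\CC)=0$. \qed

\subsection{Equality case (Theorem \ref{thm:C})}

If $\scal\equiv0$, Theorem~\ref{thm:A} gives $\lambda_0=0$, so equality holds.

Conversely, assume equality. Let $\psi$ be an untwisted harmonic spinor on $\tV$ with $\|\psi\|=1$, and put $u=|\psi|$. Here $A=D$ and $\rho=\tau=0$, so Lemmas \ref{lem:kato} and \ref{lem:est} give
\begin{equation}\label{eq:chain}
\frac{n}{n-1}\lambda_0\leq\frac{n}{n-1}\|\dd u\|^2\leq\|\nabla\psi\|^2\leq-\frac14\int_{\tV}\scal\,u^2\leq-\frac14\inf\scal .
\end{equation}
By assumption, all these inequalities are equalities.

We now use the classical uniqueness of the ground state. The quadratic form $\|\dd v\|^2-\lambda_0\|v\|^2$ is non-negative on real functions $v\in H^1(\tV)$. Its null vectors therefore form a vector space $E$ of weak, hence smooth, solutions of $\dd^*\dd v=\lambda_0v$, and $u\in E$. If $0\neq v\in E$, then $|v|\in E$, so $v$ has no zeros by the strong maximum principle. Evaluation at a point is thus injective on $E$, whence $E=\RR u$ and $u>0$.

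For a deck transformation $\gamma$, the function $u\circ\gamma\in E$ is positive and has norm $1$, so it equals $u$. A positive invariant function can be in $L^2(\tV)$ only if $\pi_1(V)$ is finite. Hence $\tV$ is compact, $\lambda_0=0$ and $\inf\scal=0$. The last equality in \eqref{eq:chain} now reads $\int\scal\,u^2=0$, with $\scal\geq0$ and $u>0$. So $\scal\equiv0$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{The model bundle}

Let $2m=\dim(S^n\times T)$. The positive half-spinor bundle of $S^{2m}$ has non-zero top Chern character (see \cite{GL80} or \cite[\S IV.5]{LM89}). Pull it back by a smooth map $S^n\times T\to S^{2m}$ of degree one. We obtain a bundle $X$ over $S^n\times T$, fixed from now on, with
\[
\ch(X)=r+c,\qquad r=\operatorname{rank}X,\qquad c\in H^{2m}(S^n\times T;\mathbb{Q}),\quad c\neq0 .
\]
Let $C$ be a constant such that $\|R^X(v,w)\|\leq C|v\wedge w|$ for all $v,w$ tangent to $S^n$.

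\subsection{Use of enlargeability}

Let $\eps>0$, and take $V_\eps$ and $f$ as in Definition~\ref{def:enl}. Since $\eps$ is arbitrary, we may assume by approximation that $f$ is smooth. On $M=V_\eps\times T$, consider $Y=(f\times\mathrm{id})^*X$. Then $\rho(Y)\leq C\eps^2$, and
\begin{equation}\label{eq:diff}
\ind(M,Y)-r\,\ind(M,\CC)=\deg(f)\;c[S^n\times T]\neq0 .
\end{equation}
So at least one of the bundles $Y$ and $\CC$ has non-zero index, and we apply Lemma~\ref{lem:key} to it, on the spin manifold $V_\eps$. This manifold has the same universal covering and the same infimum of scalar curvature as $V$. Hence
\[
\inf\scal(V,g)+\frac{4n}{n-1}\lambda_0(\tV)\leq2n(n-1)\,C\eps^2 .
\]
Letting $\eps\to0$ proves Theorem~\ref{thm:B}. \qed

\section{Generalizations and remarks}\label{sec:gen}

\subsection{Area-enlargeability}

Following \cite{GL83,Dav03}, call a closed Riemannian manifold $V$ \emph{area-enlargeable in dimension $p$} if, for every $\eps>0$, some finite spin covering $V_\eps$ carries a $C^1$ map $f:V_\eps\to S^p$ with $\|\Lambda^2\dd f\|\leq\eps$ and non-zero $\Ah$-degree. The $\Ah$-degree is the $\Ah$-genus of a regular fibre. Equivalently, it is $\{\Ah(V_\eps)f^*\omega\}[V_\eps]$, where $\omega$ is the fundamental cohomology class of $S^p$.

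\begin{theo}[\cite{Dav03}]\label{thm:D}
Inequality \eqref{eq:main} holds if $V$ is area-enlargeable in some dimension $p$.
\end{theo}

\begin{proof}
For $p=0$, apply Theorem~\ref{thm:A} to $V_\eps$. For $p\geq1$, a non-zero $\Ah$-degree forces $p\equiv n\pmod 4$, so $S^p\times T$ has positive even dimension. Repeat Section~\ref{sec:B} with $S^p$ in place of $S^n$. Now $\rho(Y)\leq C\eps$, and \eqref{eq:diff} holds with the $\Ah$-degree in place of $\deg(f)$.
\end{proof}

\subsection{On K-area}

For a closed oriented Riemannian manifold $M$ of even dimension and a bundle $E$ over it, let $\|R^E\|$ be the supremum of $\|R^E(v,w)\|$ over unit tangent vectors. One says that $M$ has \emph{infinite K-area} if it carries bundles $E$ with a non-zero Chern number and $\|R^E\|$ arbitrarily small \cite{Gro96}.

\begin{theo}[\cite{Dav03}]\label{thm:E}
Inequality \eqref{eq:main} holds if $V$ is closed and spin and $V\times T$ has infinite K-area.
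\end{theo}

\begin{proof}
We quote an algebraic lemma of Gromov \cite[\S5]{Gro96}, proved in detail in \cite{BH23,Wan23}: a closed even-dimensional spin manifold $M$ of infinite K-area carries bundles $Y$ with $\ind(M,Y)\neq0$ and $\|R^Y\|$ arbitrarily small. Take $M=V\times T$ and apply Lemma~\ref{lem:key}, noting that $\rho(Y)\leq\|R^Y\|$.
\end{proof}

\subsection{Why the circle costs nothing}

The weaker constant $(n+1)/n$ arises when the Kato inequality is applied to $D$ in dimension $n+1$. That inequality is an equality only when $\psi$ varies at the same rate in all $n$ directions orthogonal to the gradient of $|\psi|$. But $D\psi=0$ gives $|\nabla_0\psi|=|A\psi|$, so by \eqref{eq:est2} the spinor hardly varies along a long circle. The extra dimension is needed to define the index and drops out of the estimate.

\begin{thebibliography}{HKRS08}

\bibitem[Ati76]{Ati76} M.~F.~Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

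\bibitem[APS76]{APS76} M.~F.~Atiyah, V.~K.~Patodi and I.~M.~Singer, \emph{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[BH23]{BH23} C.~B\"ar and B.~Hanke, \emph{K-cowaist of manifolds with boundary}, arXiv:2309.07503.

\bibitem[BC26]{BC26} F.~Bei and S.~Cecchini, \emph{Geometric rigidity via almost-harmonic twisted spinors}, arXiv:2606.19567.

\bibitem[BF86]{BF86} J.-M.~Bismut and D.~S.~Freed, \emph{The analysis of elliptic families II}, Comm. Math. Phys. \textbf{107} (1986), 103--163.

\bibitem[Bra00]{Bra00} T.~Branson, \emph{Kato constants in Riemannian geometry}, Math. Res. Lett. \textbf{7} (2000), 245--261.

\bibitem[CGH00]{CGH00} D.~M.~J.~Calderbank, P.~Gauduchon and M.~Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000), 214--255.

\bibitem[Dav03]{Dav03} H.~Davaux, \emph{An optimal inequality between scalar curvature and spectrum of the Laplacian}, Math. Ann. \textbf{327} (2003), 271--292; arXiv:math/0203271.

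\bibitem[Gro96]{Gro96} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in: Functional analysis on the eve of the 21st century, Vol.~II, Progr. Math. \textbf{132}, Birkh\"auser, 1996, 1--213.

\bibitem[GL80]{GL80} M.~Gromov and H.~B.~Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem[GL83]{GL83} M.~Gromov and H.~B.~Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem[HKRS08]{HKRS08} B.~Hanke, D.~Kotschick, J.~Roe and T.~Schick, \emph{Coarse topology, enlargeability, and essentialness}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008); arXiv:0707.1999.

\bibitem[LM89]{LM89} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

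\bibitem[Lic63]{Lic63} A.~Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris \textbf{257} (1963), 7--9.

\bibitem[Liu26a]{Liu26a} D.~Liu, \emph{A sharp inequality relating scalar curvature, bottom spectrum, and the relative $\Ah$-cowaist on complete manifolds}, arXiv:2603.20864.

\bibitem[Liu26b]{Liu26b} D.~Liu, \emph{Spectral Geroch conjecture and noncompact area enlargeable summands}, arXiv:2608.24853.

\bibitem[Lla98]{Lla98} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem[Mat92]{Mat92} V.~Mathai, \emph{Non-negative scalar curvature}, Ann. Global Anal. Geom. \textbf{10} (1992), 103--123.

\bibitem[Ono88]{Ono88} K.~Ono, \emph{The scalar curvature and the spectrum of the Laplacian of spin manifolds}, Math. Ann. \textbf{281} (1988), 163--168.

\bibitem[Ram93]{Ram93} M.~Ramachandran, \emph{Von Neumann index theorems for manifolds with boundary}, J. Differential Geom. \textbf{38} (1993), 315--349.

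\bibitem[WZ24]{WZ24} J.~Wang and B.~Zhu, \emph{Sharp bottom spectrum and scalar curvature rigidity}, arXiv:2408.08245.

\bibitem[Wan23]{Wan23} X.~Wang, \emph{On a relation between the K-cowaist and the $\Ah$-cowaist}, arXiv:2309.00352.

\end{thebibliography}

\end{document}
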